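\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bka}{{\boldsymbol\kappa}}
\newcommand{\uempty}{{\boldsymbol\emptyset}}
\newcommand{\bi}{\mathbf i}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title{A non-recursive characterisation of Kleshchev multipartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10, 17B37}
\keywords{Crystal basis, Fock spaces, Kleshchev multipartitions, Uglov multipartitions, Demazure crystals, ladder multipartitions}

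\begin{document}

\begin{abstract}
Let $\K_r(n)$ be the set of Kleshchev $r$-partitions of $n$. It labels the simple modules of an Ariki--Koike algebra and is defined by recursion on $n$. For every level $r$, every quantum characteristic $e$ and every multicharge, we prove that an $r$-partition is Kleshchev if and only if its components are $e$-restricted and the lengths of its diagonals satisfy an explicit system of linear inequalities. We obtain the same kind of description for all Uglov multipartitions, and for the multipartitions which label the simple modules of the cyclotomic KLR algebras of affine type $C$. The method also determines all Demazure crystals in these three settings. As a consequence, we prove the Dipper--James--Murphy conjecture in type $C$. We also show that, for each $e$, the Kleshchev property cannot be tested on a bounded number of components at a time.
\end{abstract}

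\maketitle

\section{Introduction}

An $r$-partition of $n$ is a sequence $\blam=(\lam^{(1)},\dots,\lam^{(r)})$ of partitions whose sizes add up to $n$. Fix $e\in\{0,2,3,\dots\}$ and integers $v_1,\dots,v_r$. A partition is $e$-restricted if $e=0$ or if its successive parts, zeros included, differ by less than $e$.

Let $q$ have multiplicative order $e$, or infinite order if $e=0$. The Ariki--Koike algebra with parameters $q;q^{v_1},\dots,q^{v_r}$ has a Specht module $S_\blam$ for each $r$-partition $\blam$ of $n$. Each $S_\blam$ has a distinguished quotient $D_\blam$, and the non-zero $D_\blam$ are the simple modules. For $r=1$ one can see from the shape of $\blam$ whether $D_\blam\neq0$: this happens exactly when $\blam$ is $e$-restricted. In general, by the work of Ariki--Mathas \cite{AM} and Ariki \cite{A}, it happens exactly when $\blam$ is a Kleshchev multipartition. This means that $\blam$ can be reached from the empty multipartition, one node at a time, in a certain crystal graph.

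It is a long-standing problem to replace this recursion by a condition on the shape of $\blam$. Ariki, Kreiman and Tsuchioka \cite{AKT} solved it for $r=2$, and more generally when $(v_1,\dots,v_r)$ consists of two constant blocks. For $e=2$ there is an early result of Mathas \cite{Ma}, and the case of $e=2$ with arbitrary multicharge was settled recently by Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite{Al}. Hu \cite{Hu} recorded the problem as open for $r>2$. He approached it by extending to all levels a conjecture of Dipper, James and Murphy \cite{DJM}, which Ariki and Jacon \cite{AJ} had proved for $r=2$. Hu proved the extended conjecture for $e=0$, and Jacon \cite{J} proved it in general, by means of a simpler but still recursive description. The resulting criterion involves all standard tableaux of all less dominant shapes. Other general approaches go through the Lakshmibai--Seshadri paths of the components \cite{L} or through combinatorial $R$-matrices \cite{JL}.

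The same problem arises for two related families. Uglov multipartitions give the other natural labellings of the simple modules \cite{GJ}. They were described by Foda, Leclerc, Okado, Thibon and Welsh \cite{FLOTW} for multicharges in a fundamental domain. Kleshchev multipartitions of type $C$ label the simple modules of the cyclotomic KLR algebras of affine type $C$, by a theorem of Evseev and Mathas \cite{EM}. For these we know of no earlier non-recursive description, even in level one.

In this paper we solve the problem for all three families, with no restriction on the parameters. For Ariki--Koike algebras the answer is as follows. For $x\in\Z$ put
$$
y_c(x)=|x|+2\,\#\{\text{nodes $(a,b)$ of $\lam^{(c)}$ with $b-a=x$}\}.
$$
\emph{Then $\blam$ is Kleshchev if and only if its components are $e$-restricted and
\begin{equation}\label{intro}
\sum_{j=1}^{t}\bigl(y_{c_{j-1}}(x_j)-y_{c_j}(x'_j)\bigr)\le |m_t|,
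\qquad\text{where } m_j=\sum_{k=1}^{j}(x_k-x'_k),
\end{equation}
for all $1\le c_0\le\dots\le c_t\le r$ and all integers $x_1,x'_1,\dots,x_t,x'_t$ such that}
\begin{enumerate}
\item $x_j+v_{c_{j-1}}\equiv x'_j+v_{c_j}\pmod e$ \emph{for all $j$;}
\item $x_j\ge x'_j$ \emph{whenever} $c_{j-1}=c_j$\emph{;}
\item $m_j\,(x_{j+1}-x'_j)\ge0$ \emph{for all $j<t$.}
\end{enumerate}
The list of inequalities does not depend on $\blam$, and for each $n$ a finite part of it suffices. The statement for all three families is Theorem \ref{main}.

We prove three further results. Theorem \ref{demazure} describes every Demazure crystal in the three families by a containment of diagrams. In level one and type $A$ such a description is due to Kreiman, Lakshmibai, Magyar and Weyman \cite{KLMW}, and a recursive procedure for higher levels is in \cite{JL}. Theorem \ref{ladder} shows that Kleshchev, ladder, strong ladder and restricted multipartitions are the same in types $A$ and $C$. In type $A$ this was conjectured in \cite{Hu} and its main part is Jacon's theorem. Finally, Theorem \ref{helly} gives, for every $e$ and every $r\ge3$, an $r$-partition which is not Kleshchev but becomes so when any component is deleted. So inequalities involving all $r$ components cannot be avoided.

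The proof of the main theorem uses only the definition of good nodes. We let a point move along translated copies of the rims of the components, and show that $\blam$ is Kleshchev exactly when this point can reach only finitely many nodes. The construction was suggested by the defining chains of standard monomial theory \cite{L}, as used in \cite{AKT} and \cite{Hu}. Earlier descriptions of crystals by linear inequalities, in other realisations, include those of Nakashima--Zelevinsky \cite{NZ} and of Gleizer--Postnikov \cite{GP}; the latter are also indexed by paths.

Section 2 fixes a common notation for the three families. In Section 3 we introduce the walks and find out what happens to them when a node is added or removed. The main theorem is proved in Section 4, and Section 5 deals with ladder multipartitions and multi-cores.

\section{Preliminaries}

A \textbf{node} is a triple $(a,b,c)$ of integers with $a,b\ge1$ and $1\le c\le r$. The diagram $[\blam]$ of an $r$-partition consists of the nodes with $b\le\lam^{(c)}_a$. A node is \textbf{addable} or \textbf{removable} if adding it to $[\blam]$, or removing it from $[\blam]$, gives another diagram. We write $|\blam|$ for the size of $\blam$, $\uempty$ for the empty $r$-partition, and $\unlhd$ for the dominance order, which compares the partial sums of the rows read from the first component to the last.

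A \textbf{diagonal} is a pair $(c,x)$ with $1\le c\le r$ and $x\in\Z$. The node $(a,b,c)$ lies on the diagonal $(c,b-a)$. The \textbf{content} of $(c,x)$, and of the nodes on it, is the integer $x+v_c$. We treat three cases together. Each has a group of signs $\Sigma$ and a total order on the diagonals.
\begin{enumerate}
\item[(A)] $\Sigma=\{1\}$, and $(c,x)$ is above $(c',x')$ if $c<c'$, or if $c=c'$ and $x>x'$.
\item[(U)] $\Sigma=\{1\}$, and $(c,x)$ is above $(c',x')$ if it has larger content, or if it has the same content and $c<c'$.
\item[(C)] $e$ is even and $e\ne2$, $\Sigma=\{1,-1\}$, and the order is that of (A).
\end{enumerate}
The \textbf{residue} of a diagonal or a node is the $\Sigma$-orbit of its content in $\Z/e\Z$. If the residue is $i$ we speak of an $i$-diagonal or an $i$-node. The neighbouring diagonals $(c,x)$ and $(c,x+1)$ never have the same residue.

The \textbf{profile} of $\blam$ is the function
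$$
y_\blam(c,x)=|x|+2\,\#\{\text{nodes of $[\blam]$ on $(c,x)$}\}.
$$
Give the point $(a,b)\in\Z^2$ the coordinates $(z,h)=(b-a,a+b)$. Then $a,b\ge1$ if and only if $h>|z|$, and $(a,b,c)\in[\blam]$ if and only if $|z|<h\le y_\blam(c,z)$. Thus the graph of $y_\blam(c,\cdot)$ is the rim of $\lam^{(c)}$. Its values on neighbouring diagonals differ by $\pm1$. A diagonal carries an addable node if and only if it is a local minimum, and a removable node if and only if it is a local maximum. We then call the diagonal itself addable or removable, and otherwise we call it \textbf{neutral}.

Adding an $i$-node raises the profile by $2$ on its diagonal. It does not change whether any other $i$-diagonal is addable, removable or neutral. If $|\blam|=n$, then $y_\blam(c,x)=|x|$ for $|x|\ge n$ and $y_\blam(c,x)\le n+1$ for $|x|\le n$. Removable diagonals have $|x|<n$, and addable ones have $|x|\le n$.

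\begin{dfn}
List the non-neutral $i$-diagonals of $\blam$ from the lowest to the highest, writing $A$ for addable and $R$ for removable. Cancel adjacent pairs $AR$ for as long as possible. If some $R$ survives, the node belonging to the highest surviving $R$ is the \textbf{good} $i$-node of $\blam$. Let $\K_r$ be the set of $r$-partitions that can be reduced to $\uempty$ by successively removing good nodes, and let $\K_r(n)$ consist of those of size $n$.
\end{dfn}

In case (A) these are the Kleshchev multipartitions of \cite{AM}. In case (U) they are the Uglov multipartitions; to get the convention of \cite{J}, conjugate the components, reverse their order and negate the charges. In case (C) they are the Kleshchev multipartitions of type $C^{(1)}_{e/2}$, or $C_\infty$ if $e=0$, in one of the two opposite conventions of \cite{EM}. In each case, adding good nodes makes $\K_r$ into the crystal $B(\Lambda)$, where $\Lambda$ is the sum of the fundamental weights given by the residues of $v_1,\dots,v_r$.

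\begin{thm}[{\cite[Theorem 4.2]{A}, \cite[Theorems A and C]{EM}}]\label{simple}
In case {\rm(A)}, $D_\blam\ne0$ if and only if $\blam\in\K_r$. In case {\rm(C)} with $e>0$, the cyclotomic KLR algebra of rank $n$ and weight $\Lambda$ over a field is graded cellular, and $\K_r(n)$ labels its simple modules up to shift.
\end{thm}

The first two notions in the next definition are due to Hu \cite{Hu}.

\begin{dfn}
Let $\gamma$ be a removable $i$-node of $\blam$. It is a \textbf{semi-ladder} node if there is no addable $i$-diagonal below it. The highest semi-ladder $i$-node is the \textbf{ladder} $i$-node. We call $\gamma$ \textbf{supported} if the nearest non-neutral $i$-diagonal below it, when there is one, is removable. We call $\gamma$ \textbf{exposed} if the nearest non-neutral $i$-diagonal above it, when there is one, is addable.
\end{dfn}

\begin{lem}\label{good}
Good nodes and ladder nodes are both supported and exposed. A multipartition with a semi-ladder $i$-node has a good $i$-node.
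\end{lem}

\begin{proof}
An $R$ which directly follows an $A$ is cancelled. An $R$ which directly follows a surviving $R$ survives. This proves the assertion about good nodes. An $R$ which directly follows a semi-ladder node is again a semi-ladder node, which gives the assertion about ladder nodes. Finally, a semi-ladder node always survives.
\end{proof}

\begin{dfn}
A \textbf{site} is a triple $p=(c,x,\sigma)$, where $(c,x)$ is a diagonal and $\sigma\in\Sigma$. We say that $p$ lies on $(c,x)$, and we put
$$
\xi(p)=\sigma x,\qquad \phi(p)=\sigma(x+v_c)\in\Z/e\Z,\qquad y_\blam(p)=y_\blam(c,x).
$$
For $k\in\Z$ let $p+k=(c,x+\sigma k,\sigma)$, so that $\xi(p+k)=\xi(p)+k$ and $\phi(p+k)=\phi(p)+k$. We write $p\searrow q$ if $\phi(p)=\phi(q)$ and the diagonal of $p$ is equal to or above that of $q$.
\end{dfn}

In cases (A) and (U) a site is just a diagonal. In case (C) the sites of sign $-1$ describe the rims of the conjugate partitions. The relation $\searrow$ is reflexive and transitive. Every diagonal with the same residue as $p$ carries a site $q$ with $\phi(q)=\phi(p)$.

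\begin{lem}\label{neighbour}
If $p\searrow q$ and $p,q$ lie on different diagonals, then $p+1\searrow q+1$ and $p-1\searrow q-1$.
\end{lem}

\begin{proof}
This is clear unless we are in case (C) and $p,q$ lie on diagonals $(c,x)$ and $(c,x')$ of the same component. Then $x>x'$ and $x+v_c\equiv\pm(x'+v_c)\pmod e$. As $e$ is even, so is $x-x'$. Hence $x-1\ge x'+1$, and the lemma follows.
\end{proof}

\section{The rim walks}

In this section we attach a set of nodes to each multipartition, and show that it is finite exactly for the elements of $\K_r$.

\begin{dfn}\label{walk}
A \textbf{state} is a triple $(p;z,h)$ consisting of a site $p$, called the \textbf{foot}, and a point $(z,h)$, called the \textbf{marker}. A \textbf{$\blam$-walk from the $c$-th rim} is a finite sequence of states. It starts at $(p;\xi(p),y_\blam(p))$ for some $p=(c,x,1)$, and each step is of one of two kinds.
\begin{enumerate}
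\item A \textbf{jump} goes from $(p;z,h)$ to $(q;z,h)$, where $p\searrow q$.
\item A \textbf{slide} in direction $\eps=\pm1$ goes from $(p;z,h)$ to
$$\bigl(p+\eps;\ z+\eps,\ h+y_\blam(p+\eps)-y_\blam(p)\bigr).$$
It is allowed only if $\eps\,(z-\xi(p))\ge0$.
\end{enumerate}
A slide \textbf{ascends} or \textbf{descends} according as it raises or lowers $h$. The walk is \textbf{$N$-proper} if $h>|z|$ in every state and every jump ends at a site $q$ with $|\xi(q)|\le N$.
\end{dfn}

So a jump moves the foot and leaves the marker alone, while a slide moves the foot along a rim and the marker parallel to it. A slide preserves $z-\xi(p)$ and $h-y_\blam(p)$. The same directions are therefore allowed at all the pairs $(p+k,z+k)$. In particular, at least one allowed slide enters any pair $(p,z)$, and at least one leaves it.

Along a walk from the $c$-th rim we always have
\begin{equation}\label{phase}
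\phi(p)\equiv z+v_c\pmod e.
\end{equation}
When $h>|z|$ we regard the marker of such a walk as a node of the $c$-th component. By \eqref{phase} it has the same residue as the foot. Let $M(\blam)$ be the set of nodes which occur in this way as markers of $\blam$-walks. Let $M_N(\blam)$ be the subset coming from $N$-proper walks. Both sets contain the removable nodes of $\blam$.

We have $M(\uempty)=\emptyset$. Indeed, $\eps(z-\xi)\ge0$ implies $|\xi+\eps|-|\xi|\le|z+\eps|-|z|$, so the inequality $h\le|z|$ persists along every $\uempty$-walk.

For a multipartition $\bka$, let $\bka^{+i}$ be obtained by adding all its addable $i$-nodes. It has no addable $i$-node, and the added nodes are removable in it. On every $i$-diagonal $(c,z)$,
\begin{equation}\label{plus}
y_{\bka^{+i}}(c,z)=1+\min\{y_\bka(c,z-1),\,y_\bka(c,z+1)\}.
\end{equation}

\begin{lem}\label{add}
Let $\gamma$ be a supported removable $i$-node of $\bmu$, and let $\blam=\bmu-\{\gamma\}$. If $M(\blam)\subseteq[\bka]$, then $M(\bmu)\subseteq[\bka^{+i}]$.
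\end{lem}

\begin{proof}
Let $D$ be the diagonal of $\gamma$. Fix $c$, and consider only walks from the $c$-th rim and pairs $(p,z)$ satisfying \eqref{phase}. Let $u(p,z)$ be the largest $h$ such that some $\blam$-walk reaches $(p;z,h)$, or $-\infty$ if there is none. By hypothesis $u(p,z)\le y_\bka(c,z)$. By definition,
\begin{enumerate}
\item[(Q1)] $u(q,z)\ge u(p,z)$ if $p\searrow q$;
\item[(Q2)] $u(p+\eps,z+\eps)\ge u(p,z)+y_\blam(p+\eps)-y_\blam(p)$ if $\eps$ is allowed at $(p,z)$.
\end{enumerate}
For $p$ on $D$ put
$$
\pi(p,z)=1+\min\{u(p-1,z-1),\,u(p+1,z+1)\}.
$$
Let $u'(q,z)$ be the maximum of $u(q,z)$ and of the numbers $\pi(p,z)$ with $p$ on $D$ and $p\searrow q$. Then $u'=u$ at the sites whose residue is not $i$, and $u'(q,z)\le y_{\bka^{+i}}(c,z)$ by \eqref{plus}. So it suffices to show that $h\le u'(q,z)$ in every state $(q;z,h)$ of a $\bmu$-walk.

By prefixing a slide, we may assume that the walk does not start on $D$. Then the inequality holds at the start, and it is preserved by jumps. It remains to prove that, for every $\eps$ allowed at $(q,z)$,
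\begin{equation}\label{goal}
u'(q+\eps,z+\eps)\ge u'(q,z)+y_\bmu(q+\eps)-y_\bmu(q).
\end{equation}

\smallskip\noindent{\it Case 1.} The site $q+\eps$ lies on $D$. Then $u'(q,z)=u(q,z)$. Since $D$ is addable for $\blam$, two applications of (Q2) give $u(q+2\eps,z+2\eps)\ge u(q,z)$. Hence $\pi(q+\eps,z+\eps)=u(q,z)+1$, and \eqref{goal} holds.

\smallskip\noindent{\it Case 2.} The site $q+\eps$ does not lie on $D$, and $u'(q,z)=u(q,z)$. Then \eqref{goal} follows from (Q2), because $y_\bmu(q)\ge y_\blam(q)$.

\smallskip
In the remaining cases $u'(q,z)=\pi>u(q,z)$, where $\pi=\pi(p,z)$ for some $p$ on $D$ with $p\searrow q$.

\smallskip\noindent{\it Case 3.} The site $q$ lies on $D$. Some allowed slide enters $(p,z)$, so $u(p,z)\ge\pi-2$ by (Q2). Now (Q1) and (Q2) give $u(q+\eps,z+\eps)\ge\pi-1$. This proves \eqref{goal}, as $D$ is removable for $\bmu$.

\smallskip\noindent{\it Case 4.} The site $q$ does not lie on $D$. Let $q'$ be any site off $D$ with $p\searrow q'\searrow q$. The profiles of $\blam$ and $\bmu$ agree at $q'$ and $q'\pm1$. By Lemma \ref{neighbour} and (Q1),
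\begin{equation}\label{star}
u(q'-1,z-1)\ge\pi-1\qquad\text{and}\qquad u(q'+1,z+1)\ge\pi-1.
\end{equation}
Every allowed slide into $(q',z)$ must descend, since otherwise $u(q,z)\ge u(q',z)\ge\pi$. In particular, no such $q'$ is removable. As $\gamma$ is supported, it follows that $q$ is not addable. The slide from $q-\eps$ to $q$ descends, so the slide from $q$ to $q+\eps$ descends too. Now \eqref{goal} follows from \eqref{star} with $q'=q$.
\end{proof}

\begin{lem}\label{remove}
Let $\gamma$ be an exposed removable $i$-node of $\bmu$, let $\blam=\bmu-\{\gamma\}$, and let $N\ge|\bmu|$. If $M_N(\bmu)\subseteq[\bka]$, then $M_N(\blam)\subseteq[\bka]$.
\end{lem}

\begin{proof}
Let $D$ be the diagonal of $\gamma$, and fix $c$ as before. This time let $u(p,z)$ be the maximum of $|z|$ and of all $h$ such that some $N$-proper $\bmu$-walk from the $c$-th rim reaches $(p;z,h)$. Then $u(p,z)\le y_\bka(c,z)$, and
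\begin{enumerate}
\item[(P1)] $u(q,z)\ge u(p,z)$ if $p\searrow q$ and $|\xi(q)|\le N$;
\item[(P2)] $u(p+\eps,z+\eps)\ge u(p,z)+y_\bmu(p+\eps)-y_\bmu(p)$ if $u(p,z)>|z|$ and $\eps$ is allowed at $(p,z)$;
\item[(P3)] $u(p,\xi(p))\ge y_\bmu(p)$ if $p=(c,x,1)$.
\end{enumerate}
In (P2) and (P3), either the right side is attained by a proper walk, or it is at most the trivial lower bound for the left side. The condition $|\xi(q)|\le N$ in (P1) holds on $D$, on its two neighbours, and on all addable diagonals of $\bmu$.

For $p$ on $D$ put $\rho(p,z)=\max\{u(p-1,z-1),\,u(p+1,z+1)\}$. We claim that every state $(q;z,h)$ of an $N$-proper $\blam$-walk from the $c$-th rim satisfies
\begin{enumerate}
\item[(a)] $h\le u(q,z)$;
\item[(b)] $h+1\le\rho(p,z)$ for every $p$ on $D$ with $q\searrow p$.
\end{enumerate}
The lemma follows from (a). We use induction along the walk. A jump preserves (a) by (P1), and (b) by transitivity. So assume that the state is the initial one, or that it is reached by a slide from $(q-\eps;z-\eps,h_0)$.

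We first prove (a). For the initial state it follows from (P3). After a slide with $q-\eps$ off $D$ it follows from (P2). In both situations we even get
\begin{equation}\label{two}
u(q,z)\ge h+2\quad\text{if $q$ lies on $D$.}
\end{equation}
Suppose that $q-\eps$ lies on $D$. Then $h=h_0+1$, and (b) for the previous state says that $u(q,z)\ge h$ or $u(q-2\eps,z-2\eps)\ge h$. In the second event note that $h>|z-\eps|+1\ge|z-2\eps|$. So (P2) applies and gives $u(q-\eps,z-\eps)\ge h+1$, and then $u(q,z)\ge h$. This proves (a).

For (b), let $q\searrow p$ with $p$ on $D$. If $q$ lies on $D$, then $u(p,z)\ge h+2$ by \eqref{two} and (P1). Applying (P2) to an allowed slide out of $(p,z)$ gives (b).

Suppose that $q$ is off $D$. By Lemma \ref{neighbour} and (P1), it is enough to find a site $q'$ off $D$ and a sign $\eta$ with
$$
q'\searrow p\qquad\text{and}\qquad u(q'+\eta,z+\eta)\ge h+1.
$$
The profiles of $\blam$ and $\bmu$ agree at $q$ and $q\pm1$. If the state was reached by a descending slide, take $q'=q$ and $\eta=-\eps$, and use (a) for the previous state. If an ascending slide is allowed at $(q,z)$, take $q'=q$ and use (a) and (P2).

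Otherwise $q$ is removable. Indeed, at an initial state both directions are allowed, and after a slide it is allowed to continue in the same direction. Since $\gamma$ is exposed, there is an addable $i$-diagonal strictly between $D$ and the diagonal of $q$. Let $q'$ be a site on it with $\phi(q')=\phi(q)$. Then $u(q',z)\ge h$ by (a) and (P1). Any allowed slide out of $(q',z)$ ascends, so (P2) completes the proof.
\end{proof}

\begin{lem}\label{corner}
Let $N\ge|\blam|$ and $M_N(\blam)\subseteq[\bka]$. If $M_N(\blam)$ contains a removable $i$-node of $\bka$, then $\blam$ has a semi-ladder $i$-node.
\end{lem}

\begin{proof}
Take a shortest $N$-proper walk whose final state $(q;z,h)$ has this node as its marker. Then $q$ has residue $i$, and the last step, if there is one, is a slide. The nodes with coordinates $(z\pm1,h+1)$ lie outside $\bka$, so they are not in $M_N(\blam)$. Hence the last slide ascends, and every allowed slide out of $(q,z)$ descends. Therefore $q$ is removable. If there were an addable $i$-diagonal below $q$, we could jump to it and make an ascending slide. This walk would be $N$-proper and would reach one of the two excluded nodes.
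\end{proof}

\begin{cor}\label{finite}
Let $|\blam|=n\le N$. The following are equivalent.
\begin{enumerate}
\item $\blam\in\K_r(n)$.
\item Every node $(a,b,c)\in M(\blam)$ satisfies $a+b\le n+1$.
\item $M_N(\blam)$ is finite.
\end{enumerate}
If they hold and $n>0$, then $\blam$ has a semi-ladder node.
\end{cor}

\begin{proof}
If $\blam$ is built by adding good nodes of residues $i_1,\dots,i_n$, then Lemmas \ref{good} and \ref{add} show that $M(\blam)$ lies in the diagram of $(\cdots(\uempty^{+i_1})\cdots)^{+i_n}$. The nodes added at the $s$-th step have $a+b\le s+1$. So (1) implies (2), which clearly implies (3).

Assume (3) and $n>0$. Let $\bka$ be the smallest multipartition whose diagram contains $M_N(\blam)$. It is not empty, and its removable nodes belong to $M_N(\blam)$. By Lemma \ref{corner}, $\blam$ has a semi-ladder node, and hence a good node $\gamma$. By Lemma \ref{remove}, $M_N(\blam-\{\gamma\})$ is finite. Now (1) follows by induction on $n$.
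\end{proof}

The same lemmas give a finer result. Let $\bi=(i_1,\dots,i_t)$ be a sequence of residues, and put $\bka(\bi)=(\cdots(\uempty^{+i_1})\cdots)^{+i_t}$. Let $B(\bi)$ be the set of multipartitions obtained from $\uempty$ by adding any number of good $i_1$-nodes, then any number of good $i_2$-nodes, and so on. If $w=s_{i_t}\cdots s_{i_1}$ is a reduced expression in the Weyl group, then $B(\bi)$ is Kashiwara's Demazure crystal $B_w(\Lambda)$ \cite{Ka}.

\begin{thm}\label{demazure}
For every $r$-partition $\blam$ and every $N\ge|\blam|$,
$$
\blam\in B(\bi)\iff M(\blam)\subseteq[\bka(\bi)]\iff M_N(\blam)\subseteq[\bka(\bi)].
$$
\end{thm}

\begin{proof}
The first condition implies the second by Lemma \ref{add}, since $(\bka^{+i})^{+i}=\bka^{+i}$. The second implies the third. Assume the third, and use induction on $t$. If $t=0$, then $\blam$ has no removable node, so $\blam=\uempty$.

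Let $t>0$ and $\bi'=(i_1,\dots,i_{t-1})$. Remove good $i_t$-nodes from $\blam$ until none is left, and call the result $\bnu$. By Lemma \ref{remove}, $M_N(\bnu)\subseteq[\bka(\bi)]$. By Lemmas \ref{good} and \ref{corner}, $M_N(\bnu)$ contains no removable $i_t$-node of $\bka(\bi)$. Hence $M_N(\bnu)\subseteq[\bka(\bi')]$. By induction $\bnu\in B(\bi')$, so $\blam\in B(\bi)$.
\end{proof}

For $r=1$ in case (A), a comparison with \cite[Theorem 1.1]{KLMW} shows that the roof of an $e$-restricted partition $\lam$ is the smallest $e$-core containing $M(\lam)$.

\section{The main theorem}

We now find the two ways in which $M(\blam)$ can be infinite.

\begin{dfn}
A \textbf{chain} is a sequence of sites $(p_1,q_1,\dots,p_t,q_t)$, where $t\ge1$ and $p_1$ has sign $1$, with the following properties. Put $m_j=\sum_{k\le j}(\xi(p_k)-\xi(q_k))$. Then
\begin{enumerate}
\item $p_j\searrow q_j$ for $1\le j\le t$;
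\item $p_{j+1}=q_j+k_j$ for an integer $k_j$ with $k_jm_j\ge0$, for $1\le j<t$.
\end{enumerate}
The \textbf{inequality of the chain} is
\begin{equation}\label{ineq}
\sum_{j=1}^t\bigl(y_\blam(p_j)-y_\blam(q_j)\bigr)\le|m_t|.
\end{equation}
\end{dfn}

In case (A) these are the inequalities \eqref{intro}. The next notion is a form of the periods which appear in \cite{FLOTW} and \cite{J}.

\begin{dfn}
Let $e>0$. A \textbf{period} of $\blam$ is a sequence of $e$ nodes of $[\blam]$, each the last in its column, whose contents increase by $1$ at each step. In cases (A) and (C) we require them to lie in one component. In case (U) we require their component indices to be weakly increasing. We call $\blam$ \textbf{aperiodic} if $e=0$ or if $\blam$ has no period.
\end{dfn}

In cases (A) and (C), $\blam$ is aperiodic if and only if all its components are $e$-restricted.

Call a state $(p;z,h)$ \textbf{escaping} if
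$$
h-y_\blam(p)>|z-\xi(p)|.
$$
A chain determines a walk, which starts at $p_1$, jumps to $q_1$, slides to $p_2$, and so on. In its final state, $z-\xi(q_t)=m_t$ and $h-y_\blam(q_t)$ is the left side of \eqref{ineq}. So this state is escaping if and only if \eqref{ineq} fails. Conversely, if a walk ends in an escaping state, then its jumps form a chain whose inequality fails.

\begin{lem}\label{infinite}
If $\blam$ has a period, or if some $\blam$-walk reaches an escaping state, then $M(\blam)$ is infinite.
\end{lem}

\begin{proof}
From an escaping state we can slide indefinitely in an allowed direction. All the states obtained are escaping. They satisfy $h>|\xi(p)|+|z-\xi(p)|\ge|z|$, so their markers are nodes.

Now let $p_1,\dots,p_e$ be the sites of sign $1$ on the diagonals of a period, with indices read modulo $e$. Then $p_j\searrow p_{j+1}-1$ and $y_\blam(p_j)=y_\blam(p_j-1)+1$ for all $j$. Start a walk at a site $p_j$ whose component $c$ has the least charge $v_c$ among them. Jump to $p_{j+1}-1$, slide to $p_{j+1}$, and repeat. The difference between $z+v_c$ and the content of the foot is initially $0$ and never decreases. So $z-\xi(p)\ge v_{c'}-v_c\ge0$ when the foot $p$ is in component $c'$, and all these slides are allowed. The marker starts at a node and moves indefinitely along its row.
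\end{proof}

\begin{lem}\label{bounded}
Let $|\blam|=n>0$ and $S=2r(2n+1)$, and consider an $n$-proper $\blam$-walk.
\begin{enumerate}
\item Up to and including the first escaping state, or throughout if there is none, the foot satisfies $|\xi(p)|\le n$.
\item If $\blam$ is aperiodic and no state is escaping, then every state satisfies
$$h-|z|\le2n+1\qquad\text{and}\qquad|z|\le(n+1)(S+2).$$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the walk makes an ascending slide from $(p;z,h)$ to a site $p+\eps$ on an empty diagonal, that is, with $y_\blam(p+\eps)=|\xi(p)+\eps|$. Since $y_\blam(p)\ge|\xi(p)|$, we must have $y_\blam(p)=|\xi(p)|$ and $\eps\,\xi(p)\ge0$. Also $\eps(z-\xi(p))\ge0$. Hence $h>|z|=y_\blam(p)+|z-\xi(p)|$, so $(p;z,h)$ is escaping.

The walk starts with $|\xi(p)|<n$, and its jumps end with $|\xi(p)|\le n$. A slide from $|\xi|=n$ to $|\xi|=n+1$ is of the kind just considered. This proves (1).

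Under the hypotheses of (2), it follows that there are at most $S$ possible feet and that every ascending slide ends on a non-empty diagonal. Moreover
$$
0<h-|z|\le y_\blam(p)+|\xi(p)|\le2n+1.
$$
Take a state with $|z|>n$, and let $\eps$ be the sign of $z$. Consider the longest part of the walk which ends at this state and on which $|z|>n$. It starts with $|z|=n+1$. On it $z-\xi(p)$ has sign $\eps$, so every slide has direction $\eps$ and increases $|z|$ by $1$. An ascending slide preserves $h-|z|$, and a descending one lowers it by $2$. So there are at most $n$ descending slides.

If $|z|>(n+1)(S+2)$, there are therefore $S+1$ ascending slides with only jumps between them. Two of these end at the same site. We obtain a closed circuit of sites, made of jumps and of at least one slide. All its slides ascend, have direction $\eps$, and end on non-empty diagonals. We show that this forces a period. Note that if $y_\blam(c,x)=y_\blam(c,x-1)+1>|x|$, then the last node of $[\blam]$ on $(c,x)$ is the last in its column.

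\smallskip\noindent{\it Cases {\rm(A)} and {\rm(C)}.} No step decreases the component index, so the circuit stays in one component $c$. Let $x_0<x_1$ be the least and the greatest $x$ such that it visits $(c,x)$. Jumps do not increase $x$. So for each $x$ with $x_0<x\le x_1$ the circuit contains a slide from $(c,x-1)$ to $(c,x)$, and hence $y_\blam(c,x)=y_\blam(c,x-1)+1>|x|$. As all its slides ascend, none of them decreases $x$. They therefore all take place at sites of sign $\eps$.

The circuit is closed, so the jumps between some two cyclically successive slides decrease $x$. They join two sites with the same sign and the same value of $\phi$, so the decrease is a multiple of $e$. Thus $e>0$ and $x_1-x_0\ge e$. The last nodes on $(c,x_0+1),\dots,(c,x_0+e)$ form a period.

\smallskip\noindent{\it Case {\rm(U)}.} Jumps do not increase the content, so $\eps=1$. A jump either preserves the content and weakly increases the component index, or decreases the content by a positive multiple of $e$. Let $d$ be the number of jumps of the second kind. Since the circuit is closed, $d\ge1$ and $e>0$, and there are at least $de$ slides. These $d$ jumps cut the circuit into $d$ arcs, and one of the arcs contains $e$ successive slides. The last nodes on the diagonals where these slides end form a period.
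\end{proof}

\begin{thm}\label{main}
Let $\blam$ be an $r$-partition of $n$. In each of the cases {\rm(A)}, {\rm(U)} and {\rm(C)}, the following are equivalent.
\begin{enumerate}
\item $\blam\in\K_r(n)$.
\item $\blam$ is aperiodic and satisfies the inequality \eqref{ineq} of every chain.
\item $\blam$ is aperiodic and satisfies the inequality \eqref{ineq} of every chain all of whose sites have $|\xi|\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\blam\in\K_r(n)$, then $M(\blam)$ is finite by Corollary \ref{finite}, and (2) follows from Lemma \ref{infinite}. Clearly (2) implies (3). Assume (3), with $n>0$. If an $n$-proper walk had an escaping state, then by Lemma \ref{bounded}(1) its jumps up to the first such state would form a chain contradicting (3). So there is no such walk, and $M_n(\blam)$ is finite by Lemma \ref{bounded}(2). Corollary \ref{finite} now gives (1).
\end{proof}

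\begin{rem}
A shortest $n$-proper walk to an escaping state visits no state twice. If $\blam$ is aperiodic, Lemma \ref{bounded} leaves only $O(r^2n^4)$ possibilities for the states before the last. So in (3) it suffices to take the finitely many chains with $t=O(r^2n^4)$. They can all be tested at once, by deciding whether an escaping state is reachable in a directed graph of that size.
\end{rem}

\begin{example}
(1) In case (A), let $e=5$, $(v_1,v_2,v_3)=(3,2,1)$ and $\blam=((5,1),(3),(2))$. Hu \cite[Remark 2.13]{Hu} observed that $\blam$ is not Kleshchev, although any two of its components form a Kleshchev bipartition. The reason is the chain $\bigl((1,4),(2,0),(2,2),(3,3)\bigr)$. It has $m_1=4$ and $m_2=3$, while the left side of \eqref{ineq} is $(6-2)+(4-3)=5$.

(2) In case (U), suppose that $v_1\le\dots\le v_r\le v_1+e$. Then $p\searrow q$ implies $\xi(p)\ge\xi(q)$, so every inequality \eqref{ineq} is a sum of inequalities with $t=1$. These are the cylindricity conditions of \cite{FLOTW}.

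(3) In case (C), let $r=1$ and $v_1=0$. For $x>0$ the chain $\bigl((1,x,1),(1,-x,-1)\bigr)$ gives $y_\blam(1,x)\le y_\blam(1,-x)$. So in the Frobenius notation for a Kleshchev partition of type $C$ and weight $\Lambda_0$, no arm is longer than the corresponding leg.
\end{example}

\begin{cor}
In cases {\rm(A)} and {\rm(C)}, identify an $r$-partition of $n>0$ with the vector which lists its numbers of nodes on the diagonals $(c,x)$, $|x|<n$. Then $\K_r(n)$ is the set of all integer points of a convex polytope.
\end{cor}

\begin{proof}
Every integer vector defines a function $y$, with $y(c,x)=|x|$ for $|x|\ge n$. The vector comes from an $r$-partition of $n$ if and only if its entries add up to $n$ and $|y(c,x+1)-y(c,x)|\le1$ for all $c,x$. Put $a_c(x)=(y(c,x)-x)/2$. For $x\ge-n$ this function is non-increasing, with integer values between $0$ and $n$. If $e>0$, the $c$-th component fails to be $e$-restricted exactly when $a_c(x)=a_c(x+e)>0$ for some $x\ge-n$. So it is $e$-restricted if and only if $n\,a_c(x+e)\le(n-1)\,a_c(x)$ for all $x\ge-n$. Thus all the conditions in Theorem \ref{main}(2) are linear, and the convex hull of $\K_r(n)$ contains no further integer point.
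\end{proof}

\section{The ladder multipartitions and the multi-cores}

Following \cite{Hu}, call $\blam$ a \textbf{ladder multipartition} if it can be reduced to $\uempty$ by successively removing ladder nodes. Call it a \textbf{strong ladder multipartition} if it can be reduced to $\uempty$ by removing, at each step, all the semi-ladder nodes of one residue. Call it \textbf{restricted} if it has a standard tableau whose residue sequence is not that of any standard tableau of shape $\bnu\lhd\blam$. The generalised Dipper--James--Murphy conjecture is the assertion that the restricted multipartitions are the Kleshchev ones.

\begin{thm}\label{ladder}
In cases {\rm(A)} and {\rm(C)}, the elements of $\K_r$, the ladder multipartitions, the strong ladder multipartitions and the restricted multipartitions are the same.
\end{thm}

In case (A), the equality of the first and last classes is due to Jacon \cite{J}, whose staggered multipartitions are closely related to the strong ladder ones. The triangularity argument below is that of \cite[Proposition 4.2]{AJ} and \cite[Section 3]{Hu}, rewritten with profiles so that it covers type $C$.

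\begin{proof}
Let $\gamma$ be a ladder $i$-node of $\blam$. By Lemmas \ref{good}, \ref{add} and \ref{remove} and Corollary \ref{finite}, $\blam\in\K_r$ if and only if $\blam-\{\gamma\}\in\K_r$. The semi-ladder $i$-nodes of $\blam-\{\gamma\}$ are the remaining semi-ladder $i$-nodes of $\blam$. Also, each non-empty element of $\K_r$ has a semi-ladder node. By induction on the size, the first three classes coincide.

For distinct multipartitions of the same size, write $\bnu\prec\blam$ if $y_\bnu<y_\blam$ on the lowest diagonal where the profiles differ. Equivalently, $\bnu$ is shorter in the last row where they differ. So $\bnu\lhd\blam$ implies $\blam\prec\bnu$. We claim that a strong ladder multipartition $\blam$ has a standard tableau whose residue sequence occurs only for shapes $\bnu\preceq\blam$. This will show that $\blam$ is restricted.

Let $\blam'$ be the strong ladder multipartition obtained at the first step, by removing the semi-ladder $i$-nodes. Let $T$ be the set of their diagonals. Then $T$ consists of the $|T|$ lowest non-neutral $i$-diagonals of $\blam'$, and these are all addable. Take the tableau for $\blam'$ given by induction, and extend it to $\blam$. If its residue sequence occurs for $\bnu$, then $\bnu$ is obtained from some $\bnu'\preceq\blam'$ by adding nodes on a set $T'$ of addable $i$-diagonals of $\bnu'$, with $|T'|=|T|$. If $\bnu'=\blam'$, then clearly $\bnu\preceq\blam$.

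Otherwise let $D=(c,x)$ be the lowest diagonal where the profiles of $\bnu'$ and $\blam'$ differ. From $(c,x-1)$ to $D$, the profile of $\blam'$ rises and that of $\bnu'$ falls. Hence every addable diagonal of $\bnu'$ below $D$ is addable for $\blam'$.

Suppose that $T$ and $T'$ differ below $D$, and let $E$ be the lowest diagonal which lies in just one of them. If $E\in T'$, then $E$ is addable for $\blam'$ and so lies above all of $T$. This gives $T\subsetneq T'$, which is impossible. So $E\in T$ and $\bnu\prec\blam$.

Suppose that $T$ and $T'$ agree below $D$. Then so do $y_\bnu$ and $y_\blam$, and $y_\bnu(D)<y_\blam(D)$ unless $D\in T'\setminus T$. In that event the two profiles agree on $D$, and $T$ has an element above $D$. Hence $D$ is neutral for $\blam'$. From $D$ to $(c,x+1)$ the profile of $\blam$ then rises, while that of $\bnu$ falls. Again $\bnu\prec\blam$, and the claim is proved.

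It remains to show that restricted multipartitions lie in $\K_r$. In case (A) this is \cite[Corollary 2.8]{Hu}. In case (C) we may assume $e>0$, since for fixed $n$ the case $e=0$ agrees with that of all large even $e$. Of the two cellular structures in \cite{EM}, take the one in which each composition factor of $S_\blam$ is some $D_\bnu$ with $\bnu\unlhd\blam$. The weights of $S_\blam$ are the residue sequences of the standard $\blam$-tableaux. If $D_\blam=0$, then each weight of $S_\blam$ is a weight of some $S_\bnu$ with $\bnu\lhd\blam$, so $\blam$ is not restricted. By Theorem \ref{simple} there are therefore at most $|\K_r(n)|$ restricted $r$-partitions of $n$. We have shown that they include $\K_r(n)$, so the two sets are equal.
\end{proof}

We finish by showing that long chains are needed. From now on we are in case (A). Deleting a component of a Kleshchev multipartition, together with its charge, leaves a Kleshchev multipartition; this is \cite[Corollary 2.12]{Hu}, and it is also clear from Theorem \ref{main}.

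Let $W$ be the Weyl group, with generators $s_i$ for $i\in\Z/e\Z$ and with Bruhat order $\le$. It acts transitively on the $e$-cores of charge $v$. The stabiliser of the empty core $\emptyset_v$ is the subgroup $W_v$ generated by the $s_i$ with $i\not\equiv v$. We use the following case of Littelmann's theorem \cite[Theorem 10.1]{L}, in the form explained in \cite[Section 2]{Hu}: \emph{an $r$-partition $\blam$ whose components are $e$-cores is Kleshchev if and only if there are $w_1\le\dots\le w_r$ in $W$ with $\lam^{(c)}=w_c\emptyset_{v_c}$ for all $c$.}

\begin{thm}\label{helly}
For every $e$ and every $r\ge3$ there are charges $v_1,\dots,v_r$ and an $r$-partition $\blam$ which is not Kleshchev, but which becomes Kleshchev when any one component is deleted.
\end{thm}

\begin{proof}
Put $[b,a]=s_bs_{b-1}\cdots s_a$, which is $1$ if $b<a$. No braid or commutation relation applies to this word, so it is the only reduced expression of its element. In particular, $[b,a]$ is the shortest element of $[b,a]W_a$.

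\smallskip\noindent{\it Case 1.} $e\ge2$. Put $z_c=(c-1)(e-1)$, take the charges $(0,1,\dots,1,0)$, and let
$$
\lam^{(1)}=s_0\emptyset_0,\qquad \lam^{(c)}=[z_c,1]\,\emptyset_1\quad(1<c<r),\qquad \lam^{(r)}=[z_{r-1}-1,0]\,\emptyset_0.
$$
Suppose that $w_1\le\dots\le w_r$ are as in Littelmann's theorem. We show by induction that $w_c\ge[z_c,0]$ for $c<r$. This is clear for $c=1$. For $1<c<r$ write $w_c=[z_c,1]g$ with $g\in W_1$. If $g\in W_0$, then the shortest element of $w_cW_0$ is $[z_c,e]$, of length $z_{c-1}$. This is impossible, because $w_c\ge[z_{c-1},0]$ and passing to shortest coset representatives preserves the Bruhat order. So $g\ge s_0$, and $w_c\ge[z_c,0]$. It follows that $w_r\ge[z_{r-1},0]$. But the shortest element of $w_rW_0$ is $[z_{r-1}-1,0]$, a contradiction. Hence $\blam$ is not Kleshchev.

Now delete the $j$-th component. For the remaining components take
$$
w_c=[z_c,0]\quad(c<j),\qquad w_c=[z_c,1]\quad(j<c<r),\qquad w_r=[z_{r-1}-1,1-e].
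$$
These elements give the required cores, since $s_0\in W_1$ and $[-1,1-e]\in W_0$. They increase within each of the first two groups. The comparisons between the groups follow from
\begin{align*}
[z_{j-1},0]&=[z_{j-1}+e,e]\le[z_{j+1},1],\\
[z_{r-1},1]&=[z_{r-1}-e,1-e]\le w_r,\qquad [z_{r-2},0]\le w_r.
\end{align*}
So the remaining multipartition is Kleshchev.

\smallskip\noindent{\it Case 2.} $e=0$. Take the charges $(0,1,\dots,r-2,0)$ and $\blam=((1),\dots,(1),(r-2))$. Consider the chain with $p_k=(k,0)$ for $k\le r-1$, $q_k=(k+1,-1)$ for $k\le r-2$, and $q_{r-1}=(r,r-2)$. It has $m_{r-1}=0$, and the left side of \eqref{ineq} is $2$. So $\blam$ is not Kleshchev.

If the last component is deleted, take $w_c=[c-1,0]$. If the $j$-th is deleted and $j<r$, take $w_c=[c-1,0]$ for $c<j$, take $w_c=[j-2,0][c-1,j]=[c-1,j][j-2,0]$ for $j<c<r$, and take $w_r=[r-3,0][r-2,j]$. These expressions are reduced, the elements increase, and they give the required partitions.
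\end{proof}

\end{document}
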